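# Second-order 1/z-renormalization of the dipole-coupled singlet–singlet system, with a bound on the remainder

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The effective-medium theory of HoF₃ is of first order in $1/z$ and has no error estimate. Here the expansion for the singlet–singlet system is completed to second order, and its remainder is bounded. The couplings may have either sign and may be of dipolar range, provided that they are below the mean-field threshold. The zero-field susceptibility, and the equation of state in any longitudinal field, are obtained with errors $O(z^{-5/2})$. The susceptibility in a field is obtained with an error $O(z^{-3/2})$. The bounds are uniform in sample size, wave vector, Matsubara frequency, field and temperature, down to $T=0$. When the moments are non-zero, the effective-medium self-energy is found to miss two terms already in first order. They account for a spurious field shift left unexplained in the earlier analysis.

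## I. Introduction

At low temperatures each ion in HoF₃ has two singlets, separated by $\Delta\simeq0.7$ meV. The mainly dipolar coupling between the ions is slightly too weak to order them, and the transition at 0.53 K is due to the hyperfine interaction. In both phases the electrons therefore form an undercritical singlet–singlet magnet in static local fields. Jensen$^1$ calculated the fluctuations of this system to first order in $1/z$, using an effective medium whose self-energy is independent of wave vector. He noted that such a medium is insufficient in second order. At non-zero moment he made further approximations, and he left open whether they caused a shift of the mean field which persisted at infinite applied field.

The diagrams of the high-density expansion have long been known,$^2$ and Stinchcombe$^3$ evaluated the first order for the present model. The single-site part of the second order was considered for Pr,$^4$ and first-order theories with nuclear spins exist for LiHoF₄.$^5$ For the hypercubic lattice at $T=0$, Coester *et al.*$^6$ obtained the gap and the moment to order $1/z$, together with long series in the coupling. Series of low order are also available at non-zero temperature.$^7$ These expansions are formal. Manai and Warzel$^8$ have proved an upper bound on the susceptibility, for couplings of either sign, when the *full width* of the spectrum of the coupling is below the mean-field threshold. For classical spins a condition on the largest eigenvalue is known to suffice.$^9$

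Section II gives the second-order theory and proves the error bounds, in the whole region where the mean-field paramagnet is stable. The proof extends Wang's two-spin form$^9$ of Bochner's method$^{10}$ to segments of quantum world lines. It combines this with the cavity method$^{11}$ and with moment estimates of a kind known for classical spins.$^{12}$ Section III evaluates the result at low temperature and considers HoF₃, and section IV contains the conclusions.

## II. The 1/z-expansion

Within the two singlets the moment along the local easy axis is $M_0\sigma_i$, where $\sigma_i=\sigma_i^x$ is a Pauli matrix. With $\Delta/2$ as the unit of energy,

$$
{\cal H}=-\sum_i\sigma_i^z-\sum_ih_i\sigma_i-\tfrac12\sum_{ij}J_{ij}\sigma_i\sigma_j \tag{2.1}
$$

Here $J_{ij}=2M_0^2{\cal J}(ij)/\Delta$ is real and symmetric, $J_{ii}=0$, and the fields $h_i$ are arbitrary. The $N$ sites need not form a lattice. Denoting the largest eigenvalue of $J$ by $\lambda$, we assume that

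$$
|J_{ij}|\le\Lambda/z,\qquad \sum_jJ_{ij}^2\le\Lambda/z,\qquad \|J\|\le\Lambda,\qquad \lambda\tanh\beta\le1-\kappa \tag{2.2}
$$

for some fixed $\Lambda$ and $\kappa>0$. The last condition expresses mean-field stability.

No bound on $\sum_j|J_{ij}|$ is required. Thus (2.2) admits $J_{ij}=z^{-1}j({\bf R}_{ij}/z^{1/3})$ in a sample of any shape, where $j$ is the dipolar kernel smoothed at the origin. The norm is bounded in that case because $j$ has a bounded Fourier transform and an integrable gradient.

Throughout, $z$ exceeds a constant $z_0(\Lambda,\kappa)$. The constants implied by $O(\cdot)$ and $\lesssim$ are independent of $z$, $N$, $\beta$ and the $h_i$.

Let $m_i=\langle\sigma_i\rangle$, and let $\phi_i=h_i+\sum_jJ_{ij}m_j$ be the exact molecular field. The susceptibility $\chi_{ij}(\tau,\tau')=\langle\sigma_i(\tau);\sigma_j(\tau')\rangle$ is $-G/M_0^2$ in the notation of Ref. 1. Semicolons denote time-ordered cumulants. The cumulants of one ion in a time-dependent field $\psi$ are

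$$
c_n[\psi](\tau_1,\dots,\tau_n)=\frac{\delta^n}{\delta\psi(\tau_1)\cdots\delta\psi(\tau_n)}\ln{\rm Tr}\,T_\tau\exp\int_0^\beta(\sigma^z+\psi\sigma^x)\,d\tau \tag{2.3}
$$

We write $c_n^i$, or simply $c_n$, for $c_n[\phi_i]$, and $g$ for the site-diagonal kernel $c_2^i$. Any kernel $\Pi$ defines a susceptibility and a screened coupling,

$$
\chi[\Pi]=(1-\Pi J)^{-1}\Pi,\qquad W[\Pi]=J+J\chi[\Pi]J \tag{2.4}
$$

The RPA coupling is $V=W[g]$.

In the products below each factor $V$ joins two time arguments of the cumulants, and these are integrated over. For example, $c_4V_{ii}=\iint c_4(\tau,\tau',t,t')V_{ii}(t,t')\,dt\,dt'$, while $c_4^iV_{ij}^3c_4^j$ has three lines from site $i$ to site $j$.

**The results.** Under the conditions (2.2), in any fields,

$$
\chi=\chi[\Pi_1]+O(z^{-3/2}),\qquad
(\Pi_1)_{ij}=\delta_{ij}\big(c_2+\tfrac12c_4V_{ii}\big)+\tfrac12c_3^iV_{ij}^2c_3^j \tag{2.5}
$$

With $V'=W[\Pi_1]$, the equation of state is

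$$
m_i=c_1+\tfrac12c_3V'_{ii}+\tfrac18c_5V_{ii}^2+\tfrac16\sum_jc_4^iV_{ij}^3c_3^j+O(z^{-5/2}) \tag{2.6}
$$

If all $h_i=0$, then

$$
\chi=\chi[\Pi_2]+O(z^{-5/2}),\qquad
(\Pi_2)_{ij}=\delta_{ij}\big(c_2+\tfrac12c_4V'_{ii}+\tfrac18c_6V_{ii}^2\big)+\tfrac16c_4^iV_{ij}^3c_4^j \tag{2.7}
$$

The errors in $\chi$ are bounded in the operator norm of the $N\times N$ matrix, at every Matsubara frequency and also at every fixed pair of times. On a lattice they are therefore uniform in the wave vector.

Both kinds of bound are handled together as follows. A *test function* $a$ is either square integrable in $(i,\tau)$, or equal to $a_i\delta(\tau-\tau_0)$ with $a_i$ square summable. Its norm $\|a\|$ is the corresponding one. A kernel $X$ is $O(\epsilon)$ if $|(a,Xa')|\lesssim\epsilon\|a\|\|a'\|$ for all test functions. We put $\theta_a=z^{-1/2}$ if $a$ is confined to one site, and $\theta_a=1$ otherwise.

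The rest of this section proves (2.5)–(2.7).

*The single ion.* The Trotter formula represents (2.1) by a positive measure on periodic world lines $\sigma_i(\tau)=\pm1$, whatever the signs of $J_{ij}$. Each line is a ferromagnetic Ising ring, with correlation factor $e^{-2d\tau}$ per link. All estimates may be read for these rings, with integrals replaced by Riemann sums. They are uniform as $d\tau\to0$. Time differences are measured on the circle.

When the other lines are fixed, line $i$ is that of one ion in the field

$$
\psi_i=\phi_i+\eta_i,\qquad \eta=J(\sigma-m)
$$

In an Ising ferromagnet with arbitrary fields, the covariance of two spins is non-negative and no larger than in zero field.$^{13}$ Hence, as also used in Ref. 8,

$$
0\le c_2[\psi](\tau,\tau')\le\cosh(\beta-2|\tau-\tau'|)/\cosh\beta,\qquad \|c_2[\psi]\|\le\tanh\beta \tag{2.8}
$$

This remains true if part of the line is held fixed.

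If $F$ and $F'$ are functions of one line, with derivatives bounded by $w(\tau)$ and $w'(\tau)$, Newman's inequality$^{14}$ gives $|\langle F;F'\rangle|\le(w,c_2w')$. Moments therefore factorize, with an exponentially small error, between well-separated groups of times. Any $n$ times of diameter $D$ split into two groups at least $D/(n-1)$ apart, so

$$
|c_n[\psi](\tau_1,\dots,\tau_n)|\lesssim e^{-c\sum_r|\tau_r-\tau_1|} \tag{2.9}
$$

for every $\psi$. Here $c$ denotes positive constants, and only finitely many $n$ will be needed.

*A variance inequality.* Let $L=4/\kappa$. If $\beta\le L$, a *block* $b$ is a whole world line and has weight 1. Otherwise it is an arc of length $L$, and all positions of the arc are included with weight $dt/L$. The weighted sum $\int_b$ covers each point $(i,\tau)$ with total weight 1.

Let $\langle\cdot\rangle_b$ be the average over $b$ with everything else fixed. Then $D_bF=F-\langle F\rangle_b$ is an orthogonal projection. Let $Q_i$ be the weighted sum of the $D_b$ on line $i$, and let $Q=\sum_iQ_i$. We shall show that $Q^2\ge\frac12\kappa Q$.

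The diagonal terms satisfy $Q_i^2\ge(1-1/L)Q_i$. This is trivial for whole lines. For arcs, consider the dynamics generated by $-Q_i$, and couple monotonically two copies which differ in one time slice. The difference is removed at rate 1 by the arcs covering it.

Each of the two adjacent arcs may spread the difference. A link transmits at most a fraction $e^{-2d\tau}$ of it, in any field, so each arc creates differences at a rate at most $L^{-1}\int_0^\infty e^{-2t}dt$. The mean Hamming distance thus contracts at rate $1-1/L$. By path coupling, such a rate is a lower bound on the spectral gap.$^{15}$

Now take blocks $b,b'$ on sites $i\ne j$. If they do not overlap in time, the projections commute and $\langle D_bF\,D_{b'}F\rangle\ge0$. If they overlap, fix everything outside them. Relative to the product of its marginals, their joint density is

$$
1+J_{ij}\int(\sigma_i-\langle\sigma_i\rangle)(\sigma_j-\langle\sigma_j\rangle)\,d\tau+O(J_{ij}^2)
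$$

where the integral is over the overlap.

Write $F-\langle F\rangle=F_1+F_2+F_3$. Here $F_1$ and $F_2$ have zero mean and depend only on $b$ and $b'$ respectively, and $F_3$ is orthogonal to all functions of one block. Let $f_k$ be their root-mean-square values. Then $D_bF=F_1-\langle F_1\rangle_b+F_3$, and $\langle F_1\rangle_b$ has size $O(|J_{ij}|f_1)$. Consequently

$$
\langle D_bF\,D_{b'}F\rangle=f_3^2-\langle F_1F_2\rangle+O(|J_{ij}|^3f_1f_2)
=f_3^2-J_{ij}\int\langle F_1;\sigma_i\rangle\langle F_2;\sigma_j\rangle\,d\tau+O(J_{ij}^2f_1f_2)
$$

The function $v_b(\tau)=\langle F;\sigma_i(\tau)\rangle_b$ differs from $\langle F_1;\sigma_i(\tau)\rangle$ by $O(|J_{ij}|f_1+f_3)$ in root mean square. Substituting $v_b$ and $v_{b'}$ therefore costs at most $f_3^2+O(J_{ij}^2)(f_1^2+f_2^2)$. Since $f_1^2\le2\langle(D_bF)^2\rangle$, and similarly for $f_2$,

$$
\langle D_bF\,D_{b'}F\rangle\ge-J_{ij}\int\langle v_bv_{b'}\rangle\,d\tau-O(J_{ij}^2)\big\langle(D_bF)^2+(D_{b'}F)^2\big\rangle \tag{2.10}
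$$

Let $v_i(\tau)$ be the weighted sum of $v_b(\tau)$ over the blocks covering $(i,\tau)$. By (2.8) and the Schwarz inequality, $\|v\|^2\le\tanh\beta\int_b\langle F;F\rangle_b$. Summing (2.10) gives

$$
\sum_{i\ne j}\langle Q_iF\,Q_jF\rangle\ge-\langle(v,Jv)\rangle-O(1/z)\langle FQF\rangle\ge-\{\lambda\tanh\beta+O(1/z)\}\langle FQF\rangle
$$

Adding the diagonal terms proves $Q^2\ge\frac12\kappa Q$. The null space of $Q$ consists of the constants, so $\langle F;F\rangle\le(2/\kappa)\langle FQF\rangle$.

Let $\Delta_bF$ be the change in $F$ caused by a change within $b$, and put $(\nabla F)^2=\int_b\max(\Delta_bF)^2$. Write $\|F\|_\ell=\langle|F|^\ell\rangle^{1/\ell}$. For $F$ of zero mean, apply the variance inequality to $|F|^{\ell/2}$. The variance within a block is the mean square of the positive part of the decrease on resampling, so convexity gives

$$
\|F\|_\ell^\ell\le\|F\|_{\ell/2}^\ell+C_\ell\|F\|_\ell^{\ell-2}\|\nabla F\|_\ell^2
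$$

Induction over $\ell=2,4,8,\dots$ yields, for each fixed $\ell$,

$$
\|F-\langle F\rangle\|_\ell\lesssim\|\nabla F\|_\ell \tag{2.11}
$$

In particular $\chi=O(1)$ and $\|\eta_i(\tau)\|_\ell\lesssim z^{-1/2}$.

*Local functionals.* Define

$$
\zeta_i(\tau)=z^{-1/2}+\int e^{-c|t-\tau|}|\eta_i(t)|\,dt
$$

with $c$ sufficiently small, so that $\|\zeta_i(\tau)\|_\ell\lesssim z^{-1/2}$. A functional $Y_i(\tau)$ of the path $\eta_i$ has *order* $n$ if its derivatives satisfy

$$
|Y_i^{(k)}(\tau;t_1,\dots,t_k)|\lesssim\zeta_i(\tau)^{\max(n-k,0)}\,e^{-c\sum_r|t_r-\tau|},\qquad k\ge1
$$

By (2.9), the remainder of $c_r[\psi_i]$ after its Taylor terms of degree less than $n$ has order $n$.

A change $\Delta_b\sigma$ on site $k$ changes $\eta_i$ by $J_{ik}\Delta_b\sigma$. The linear part of $(a,\Delta_bY)$ is $((Ju)_k,\Delta_b\sigma)$, where $u_i=\int a_i(\tau)Y_i^{(1)}(\tau;\cdot)\,d\tau$. The remainder contains instead the entrywise square $J\circ J$ and the second derivative of $Y$.

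The matrices $J$ and $J\circ J$ have norms $O(1)$ and $O(1/z)$. Their columns have norms $O(z^{-1/2})$ and $O(z^{-3/2})$. Therefore, in every configuration and for any weight $a$,

$$
\int_b\max(a,\Delta_bY)^2\lesssim\theta_a^2\sum_i\int dt\Big[\int e^{-c|t-\tau|}|a_i(\tau)|\,\zeta_i(\tau)^{n-1}d\tau\Big]^2 \tag{2.12}
$$

For a test function $a$, (2.11) and Minkowski's inequality now give

$$
\|(a,Y-\langle Y\rangle)\|_\ell\lesssim\theta_a\,z^{(1-n)/2}\|a\| \tag{2.13}
$$

*An exact equation for the susceptibility.* Define, on each site,

$$
\xi=\sigma-c_1[\psi],\qquad P=\langle c_2[\psi]\rangle,\qquad \rho=c_1[\psi]-m-P\eta
$$

and put $B=1-PJ$. Then $B(\sigma-m)=\xi+\rho$. If $\langle\cdot\rangle_i$ is the average over line $i$ alone, then $\langle\xi_iF\rangle=\langle\langle\sigma_i;F\rangle_i\rangle$ for every $F$. Hence $\langle\xi;\sigma\rangle=P$, and

$$
\chi=\chi[P]+B^{-1}\langle\rho;\sigma\rangle=\chi[P]+B^{-1}SB^{-T},\qquad S=\langle\rho;\xi+\rho\rangle \tag{2.14}
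$$

Since $0\le P\le\tanh\beta$, we have $P^{1/2}JP^{1/2}\le1-\kappa$, so $B^{-1}$ and $\chi[P]$ are bounded. Put

$$
U=JB^{-1}=W[P],\qquad K=J\chi J,\qquad W=J+K
$$

At each frequency the entries of $U$, $V$ and $W$ are $O(1/z)$, and their rows have norm $O(z^{-1/2})$. The operator $B^{-T}=1+UP$ adds to a test function only a square-integrable one of comparable norm. The functional $\rho$ has order 2, so (2.13) and (2.14) give $\chi-\chi[P]=O(z^{-1/2})$.

Let ${:}Y_1\cdots Y_n{:}$ be the Wick polynomial formed with the exact moments. It has zero mean and satisfies $\langle{:}Y_1\cdots Y_n{:}\,F\rangle=\langle Y_1;\dots;Y_n;F\rangle$. It is differentiated like an ordinary product.

The derivative of $\rho$ is $c_2[\psi]-\langle c_2[\psi]\rangle$. Taylor's formula therefore shows that

$$
\rho=\frac1{p!}\,c_{p+1}\,{:}\eta^p{:}+(\text{order }p+1) \tag{2.15}
$$

This holds with $p=2$ in any fields. It holds with $p=3$ in zero field, where the odd cumulants vanish.

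*Wick's theorem.* For a square-integrable kernel $A(x_1,\dots,x_n)$, with $x=(i,\tau)$ and $n\le3$, let $X_A=(A,{:}\sigma^n{:})$ and $Z_A=(A,{:}\rho\,\sigma^{n-1}{:})$. Then

$$
\|X_A\|_\ell\lesssim\|A\|,\qquad \|Z_A\|_2\lesssim z^{-1/2}\|A\| \tag{2.16}
$$

To see this, use (2.11) and induction in $n$. A change within a block replaces some factors by their increments, and there are three kinds of term.

- If only $\Delta_b\sigma$ occurs, its bounded norm and its support in $b$ reduce the term to polynomials of lower degree, formed from slices of $A$.
- If $\Delta_b\rho$ occurs together with $\Delta_b\sigma$, the same applies, with the additional bound $\|\Delta_b\rho\|^2\lesssim\sum_iJ_{ik}^2\lesssim1/z$.
- If only $\Delta_b\rho$ occurs, use (2.12) with the weight $a(x)=X_{A(x,\cdot)}$, followed by Hölder's inequality.

Let $A^\circ$ be $A$ with $B^{-T}$ applied to its first argument. Let a subscript $d$ denote the part of a kernel in which two site indices coincide. We claim that for symmetric $A$ and $A'$,

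$$
\langle X_AX_{A'}\rangle=n!\,(A,\chi^{\otimes n}A')+O\big(z^{-1/2}\|A\|\|A'\|+\|A^\circ_d\|\|A'\|+\|A\|\|A'_d\|\big) \tag{2.17}
$$

For $n=1$ the leading term is exact. For $n>1$, write $X_A=(A^\circ,{:}\xi\,\sigma^{n-1}{:})+Z_{A^\circ}$. By (2.16) we may first remove $A_d^\circ$ and $A'_d$, and then drop $Z_{A^\circ}$, within the stated error.

Fields on other sites do not alter the conditional distribution of line $i$. Differentiating $\langle\xi_iF\rangle=\langle\langle\sigma_i;F\rangle_i\rangle$ with respect to them shows that

$$
\langle\xi_i;F;\sigma_j;\dots\rangle=\big\langle\langle\sigma_i;F\rangle_i\,;\sigma_j;\dots\big\rangle
$$

when none of the sites $j,\dots$ equals $i$.

With $A'_d$ removed, $F=X_{A'}$ is linear in each line. Thus $\langle\sigma_i;F\rangle_i$ is exactly $c_2[\psi_i]$ applied to the gradient $nX_{A'(x,\cdot)}$. Replacing $c_2[\psi]$ by $P$ costs $O(z^{-1/2}\|A\|\|A'\|)$, by Hölder's inequality.

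We now restore the removed parts and use $PB^{-T}=\chi[P]=\chi+O(z^{-1/2})$. The result is

$$
n\int dx\,\langle X_{(\chi A)(x,\cdot)}X_{A'(x,\cdot)}\rangle
$$

where $\chi$ acts on the first argument. Repeating the step on the slices, and using the Schwarz inequality in $x$, proves (2.17).

We apply this to $(a,y\,{:}\eta^n{:})$, where $y_i(\tau;t_1,\dots,t_n)$ is symmetric in the $t_r$ and decays as in (2.9). The kernel $A$ then has a factor $J_{ik}$ on each leg. At fixed frequencies its Gram matrix is the entrywise $n$th power of $J^2$. Schur's bound $\|M\circ M'\|\le\|M\|\max_iM'_{ii}$, for positive matrices, gives $\|A\|\lesssim\theta_az^{(1-n)/2}\|a\|$.

Joining two legs on one site replaces them by $J\circ J$ or $J\circ U$. These have norm $O(1/z)$ and rows of norm $O(z^{-3/2})$. The bounds on $A_d$ and $A_d^\circ$ are thus smaller by a factor $z^{-1/2}$.

Consequently, if $Y=y\,{:}\eta^n{:}/n!+(\text{order }n+1)$, and likewise $Y'$, then (2.13) and (2.17) give

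$$
\langle(a,Y);(a',Y')\rangle=\frac1{n!}(a,yK^ny'a')+O\big(\theta_a\theta_{a'}z^{1/2-n}\|a\|\|a'\|\big) \tag{2.18}
$$

where $K^n$ denotes $n$ lines between the two sites.

*The two-site term.* Let $Y$ have this form with $n=p$, and suppose that $\langle Y^{(r)}\rangle=0$ for $1\le r<p$. Wick polynomials have this property. So does $\rho$, by the definition of $P$ and, for $r=2$, by symmetry. Then

$$
\langle Y_i(\tau);\xi_j(\tau')\rangle=\sum_{r=1}^p\frac{J_{ij}^r}{r!}\big\langle Y_i^{(r)}c_{r+1}[\psi_j]\big\rangle+O\big(|J_{ij}|^{p+1}e^{-c|\tau-\tau'|}\big) \tag{2.19}
$$

For a polynomial of degree $p$ in $\sigma_j$, this is the exact relation between moments and cumulants on line $j$. The Taylor remainder in $\sigma_j$ has derivatives $O(|J_{ij}|^{p+1})$ which decay away from $\tau$. Newman's inequality and (2.9) then give the error term.

For $r<p$, the average in (2.19) is a covariance to which (2.18) applies with $n=p-r$, at fixed times. It equals $yK^{p-r}c_{p+1}/(p-r)!$, with an error matrix whose rows and columns have norm $O(z^{r-p})$. After multiplication by $J_{ij}^r$, the rows have norm $O(z^{-p})$. The absolute row and column sums, which bound the operator norm, are $O(z^{1/2-p})$.

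For $r=p$ the average is $y\,c_{p+1}+O(z^{-1/2})$ entry by entry, which leads to the same bounds. All these errors decay exponentially in $|\tau-\tau'|$.

The term $r=0$ is supplied by $\langle Y;\rho\rangle$, through (2.15) and (2.18). The binomial theorem combines $J$ and $K$ into $W$:

$$
\langle(a,Y);(a',\xi+\rho)\rangle=\frac1{p!}(a,yW^pc_{p+1}a')+O\big(\theta_az^{1/2-p}\|a\|\|a'\|\big) \tag{2.20}
$$

In particular,

$$
S_{ij}=\frac1{p!}c_{p+1}^iW_{ij}^pc_{p+1}^j+O(z^{1/2-p}) \tag{2.21}
$$

Taking absolute row and column sums at fixed frequencies shows that the main term of (2.20) is $O(\theta_az^{1-p}\|a\|\|a'\|)$. A change $O(\epsilon)$ in $\chi$ alters it by at most a constant times $\epsilon$ times this bound.

*The local terms.* The moment $m_i$ and the kernel $P_i$ are the cases $k=1$ and $k=2$ of

$$
\langle c_k[\psi_i]\rangle=c_k+\tfrac12c_{k+2}W_{ii}+\tfrac16c_{k+3}\langle\eta_i^3\rangle+\tfrac1{24}c_{k+4}\langle\eta_i^4\rangle+O(z^{-5/2}) \tag{2.22}
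$$

In the last two averages, write one factor as $\eta_i(t)=(U_i(t),\xi+\rho)$. The row $U_i(t)$ is a sum of two test functions of norm $O(z^{-1/2})$. Equation (2.20), with $p=2$ and $a$ on site $i$, gives

$$
c_4\langle\eta_i^3\rangle=\sum_jc_4^iW_{ij}^2U_{ij}c_3^j+O(z^{-5/2})
$$

The fourth moment is $3W_{ii}^2$ plus a cumulant. The latter contributes terms $\langle Y_i;\eta_i(t)\rangle$, with $Y_i=y\,{:}\eta_i^3{:}$.

The part of such a term containing $\rho$ is $O(z^{-3/2}z^{-1})$, by (2.13). For the part containing $\xi$, (2.19) with three terms is exact. Since $\langle Y^{(1)}\rangle=0$, it gives $|\langle Y_i;\xi_j\rangle|\lesssim|J_{ij}|z^{-3/2}e^{-c|\tau-\tau'|}$. Summation against $U_i(t)$ again gives $O(z^{-5/2})$.

It remains to eliminate the exact $W$. Both $S$ and $P-g$ are $O(1/z)$, so (2.14) implies

$$
\chi=\chi[P+S]+O(S^2)=\chi[g]+O(1/z)
$$

Hence $W$ and $U$ may be replaced by $V$ in the two-site terms, and $W_{ii}=V_{ii}+O(z^{-2})$ at all times. Equations (2.21) and (2.22) become $P+S=\Pi_1+O(z^{-3/2})$, which proves (2.5).

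This in turn gives $W_{ii}=V'_{ii}+O(z^{-5/2})$. Inserting it in (2.22) with $k=1$ proves (2.6). In zero field, (2.22) with $k=2$ and (2.21) with $p=3$ give $P+S=\Pi_2+O(z^{-5/2})$, which proves (2.7). As no constant depends on $\beta$, the results extend to $T=0$.

When all sites are equivalent, (2.6) derives from a potential. Using $dV/d\phi=V(dg/d\phi)V$, one finds $m=d\Omega/d\phi+O(z^{-5/2})$, where

$$
\beta\Omega=\ln2\cosh\big(\beta\sqrt{1+\phi^2}\big)-\frac1{2N}{\rm Tr}\ln(1-gJ)+\tfrac18c_4V_{00}^2+\tfrac1{12}\sum_jc_3V_{0j}^3c_3 \tag{2.23}
$$

and all times are integrated over. Together with $h=\phi-J({\bf 0})m$, this gives the magnetization curve in parametric form. The slope of the resulting function $h(\phi)$ is at least $\kappa/2$, so the error in $m$ at given $h$ is also $O(z^{-5/2})$.

## III. The low-temperature limit and HoF₃

At $T=0$ the cumulants follow from a local action, of a kind familiar from tunnelling in mean-field spin models.$^{16}$ Evolve the state of one ion forwards and backwards in the field $\psi$, and let $e^{2\alpha}$ and $e^{2\alpha'}$ be the ratios of its two $\sigma^x$-components. Then

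$$
\dot\alpha=\psi-\sinh2\alpha,\qquad \dot\alpha'=-\psi+\sinh2\alpha',\qquad m=\tanh(\alpha+\alpha')
$$

With $\vartheta=\alpha'-\alpha$, $s=\sqrt{1-m^2}$ and $v=\dot m/2$, these become $v=s\sinh\vartheta$ and $\psi=(m/s)\cosh\vartheta-\dot\vartheta/2$. Thus $\psi=\delta\!\int{\cal L}\,d\tau/\delta m$, where

$$
\begin{aligned}
{\cal L}&=v\,{\rm arsinh}(v/s)-\sqrt{s^2+v^2}\\
&=-1+\frac{m^2+v^2}2+\Big(\frac{m^4}8+\frac{m^2v^2}4-\frac{v^4}{24}\Big)+\Big(\frac{m^6}{16}+\frac{3m^4v^2}{16}-\frac{m^2v^4}{16}+\frac{v^6}{80}\Big)+\cdots
\end{aligned} \tag{3.1}
$$

The $c_n$ are the tree diagrams of this action. In zero field the propagator is $g=1/(1+w)$, with $w=\omega^2/4$, and the quartic vertex is

$$
\Gamma_4=3+\tfrac18\sum_{r=0}^3\nu_r^2-\tfrac1{16}\nu_0\nu_1\nu_2\nu_3,\qquad \sum_r\nu_r=0
$$

The cumulant $c_6$ contains the sextic vertex and ten terms $\Gamma_4g\Gamma_4$. On inserting it in (2.7), two of the ten cancel when $\Pi_2$ is inverted. Four change $g$ into $\Pi_1$ in the closed loop, and four join the two-site term.

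On a Bravais lattice, define $d_j=g^2V_{0j}$ and

$$
x=\int\Pi_1^2V'_{00}\,\frac{d\nu}{2\pi},\qquad y=\int\frac{\nu^2}4\,\Pi_1^2V'_{00}\,\frac{d\nu}{2\pi}
$$

At fixed $\omega=\nu_0$ we then obtain

$$
\begin{aligned}
\chi^{-1}({\bf q},\omega)={}&1+w-J({\bf q})+\tfrac12\big[3x+y+w(x-y)\big]\\
&+\tfrac38\big[15x^2+6xy-y^2+w(3x^2-2xy+3y^2)\big]\\
&-\tfrac16\iint\frac{d\nu_1d\nu_2}{(2\pi)^2}\,\Gamma_4^2\Big[\sum_je^{i{\bf q}\cdot{\bf R}_j}d_j(\nu_1)d_j(\nu_2)d_j(\nu_3)+3d_0(\nu_1)d_0(\nu_2)g(\nu_3)\Big]+O(z^{-5/2})
\end{aligned} \tag{3.2}
$$

To first order, the first line is Jensen's paramagnetic result.

The hypercubic lattice, with nearest-neighbour coupling $\lambda/z$, provides a check. Put $\epsilon=\sum_jJ_{0j}^2=\lambda^2/z$. To second order $V'_{00}=\epsilon\Pi_1+3\epsilon^2g^3$, with $\Pi_1=g(1-\epsilon g/2-\epsilon/8)$, so that

$$
x=\frac{3\epsilon}8+\frac{27\epsilon^2}{128},\qquad y=\frac\epsilon8-\frac{3\epsilon^2}{128}
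$$

The double integrals are elementary in imaginary time. Writing $g_r=g(\nu_r)$, the first is $\frac16\iint\Gamma_4^2g_1^2g_2^2g_3^2=\frac14$. This agrees with the exact result $(\chi^{-1})_{12}=-J-J^3/4$ for an isolated pair, at every frequency. The second, $\frac12\iint\Gamma_4^2g_1^3g_2^3g_3$, equals $119/192$ at $w=0$ and $9/16$ at $w=-1$. For $\lambda<1$ this gives

$$
\chi^{-1}({\bf 0},0)=1-\lambda+\frac{5\lambda^2}{8z}+\frac1{z^2}\Big(\frac{221}{384}\lambda^4-\frac14\lambda^3\Big)+O(z^{-5/2}) \tag{3.3}
$$

Continued formally to real frequency, (3.2) gives the squared gap, in units of $\Delta^2$, as

$$
1-\lambda+\frac{\lambda^2(4+\lambda)}{8z}+\frac1{z^2}\Big(-\frac{\lambda^3}4+\frac{5\lambda^4}{16}+\cdots\Big)
$$

These coefficients agree with the independent series in Eq. (15) of Ref. 6. Extrapolating (3.3) to its zero gives $\lambda_c=1+5/(8z)+425/(384z^2)$. The continuation and the extrapolation both lie outside the bounds proved above.

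We next consider a uniform non-zero moment. The two-site term of (2.5), at ${\bf q}={\bf 0}$ and $\omega=0$, is

$$
\frac1{2\beta}\sum_\nu\Big[\frac{\partial g(\nu)}{\partial\phi}\Big]^2\sum_jV_{0j}(\nu)^2 \tag{3.4}
$$

Its average over the Brillouin zone is only $O(z^{-2})$. However, $\sum_jV_{0j}^2\ge\epsilon/(1+\Lambda)^2$. At fixed $\phi\ne0$ and temperature, and with $\epsilon$ of order $1/z$, (3.4) is therefore of order $1/z$. By the error bound in (2.5), no self-energy independent of ${\bf q}$ can then be correct to first order. Such terms belong to the general diagrammatic expansion,$^{2,3}$ but they are absent from the effective medium.

For a direct comparison, take $T=0$ and keep the lowest order in $J$. Following Ref. 1, write $\Pi=c_2[\phi_{\rm MF}]/(1+\Sigma)$, where $c_1[\phi_{\rm MF}]=m$. To this order $g(\tau)=s^2e^{-2|\tau|/s}$, and (2.6) gives

$$
\delta H=\phi-\phi_{\rm MF}=\tfrac58\,\epsilon\,ms^3
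$$

The static self-energy obtained from (2.5) is

$$
\Sigma({\bf q},0)=\frac{\epsilon s^4}8\Big[(5-22m^2)+15m^2-13m^2\gamma({\bf q})\Big],\qquad
\gamma({\bf q})=\frac1\epsilon\sum_jJ_{0j}^2e^{i{\bf q}\cdot{\bf R}_j} \tag{3.5}
$$

The three terms come from $\frac12c_4V$, from the shift $\delta H$ in $c_2$, and from the two-site term. Equations (2.26) and (2.27) of Ref. 1 give exactly the first of them.

The two omitted terms nearly cancel at ${\bf q}={\bf 0}$. This explains why the effective medium describes the uniform moment well. Jensen obtains the shift from $\delta H=\int\Sigma\,s^{-3}dm$. At saturation his self-energy gives $-\pi\epsilon/64$, whereas (3.5) gives zero. The residual shift which he found at infinite field is thus, at this order, an artefact of the approximation.

In HoF₃ the hyperfine coupling, projected on the two singlets, is proportional to $I_{ix}\sigma_i$. Every $I_{ix}$ is conserved, so each nuclear configuration is a set of fields $h_i$. Equations (2.5) and (2.6) apply to every such configuration, including the saturated one of the ordered phase. The four sublattices require no change in section II.

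Above the mean-field transition, the thermal average over the nuclei can also be included, to all orders in the hyperfine constant. Restrict $\beta$ to a bounded interval, and let each block be a whole line together with its nucleus. The decay estimates, including those from Newman's inequality, are then trivial.

A nuclear spin can be represented as a sum of ferromagnetically coupled Ising spins.$^{17}$ Hence the norm bound in (2.8) holds with $\tanh\beta$ replaced by the zero-field susceptibility of the ion with its nucleus. With the same replacement in (2.2), the proof gives (2.5)–(2.7) for the cumulants of this composite ion. The constants now depend on the range of $\beta$. This includes the nuclear $1/z$-corrections omitted in Ref. 1.

The size of the new terms may be estimated roughly from the numbers in Ref. 1. To lowest order, the fluctuation energy of $-9.06\ \mu$eV per ion equals $-\epsilon\Delta/16$, which gives $\epsilon\simeq0.21$. The calculated ordered moment corresponds to $m\simeq0.63$. The second and third terms of (3.5) are then about $0.06$ and $-0.05\,\gamma({\bf q})$, compared with a total paramagnetic renormalization of $0.128$. Away from the zone centre they should be included in an analysis of the ordered phase.

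## IV. Discussion and conclusion

The $1/z$-theory of the undercritical singlet–singlet system has been extended to second order for the zero-field susceptibility and for the equation of state. The first-order susceptibility at non-zero moment has been corrected, with the elastic and inelastic fluctuations treated on the same footing. The remainders are bounded for couplings of either sign and of dipolar range, uniformly down to zero temperature.

The bounds are asymptotic in $z$, and their constants have not been evaluated. They grow as the margin $\kappa$ decreases, and the bare parameters of Ref. 1 give $\lambda\simeq0.985$. The bounds therefore do not provide numerical error bars for HoF₃ itself. Nor do they cover the critical region, the spontaneous order of an overcritical system, the thermal average over the nuclei below $T_C$, or line shapes at real frequencies.

No new fit to the experiments has been made. Evaluating (2.6) with the dipolar lattice sums would show how much of the remaining 9% discrepancy in the ordered moment is due to second-order fluctuations.
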